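# Sharp gain conditions for distributed proportional-integral optimization over balanced digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kia, Cortés and Martínez proved that their continuous-time optimization algorithm converges exponentially over weight-balanced digraphs if the costs are strongly convex, their gradients are globally Lipschitz, and the coupling gain is large. We remove the smoothness hypothesis and determine the exact worst-case range of convergent gains. In particular, the algorithm converges for all gains, all strongly connected balanced digraphs on $N$ nodes and all $m$-strongly convex costs if and only if
$$m>\frac{1-\sin(\pi/N)}{1+\sin(\pi/N)}.$$
Convergence is exponential whenever the gradients are Lipschitz near the optimizer. For globally Lipschitz gradients we also give a large-gain condition that is always within a factor $4/3$ of the best possible and is asymptotically exact. Finally, we prove exponential convergence over jointly connected digraphs under a local degree condition with the optimal constant.

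## 1. The problem and previous results

There are $N\ge2$ agents. Agent $i$ has an $m$-strongly convex cost $f^i:\mathbb R^n\to\mathbb R$, not necessarily differentiable. Let $x^\star$ minimize $\sum_i f^i$.

The agents communicate over a digraph with weights $a_{ij}\ge0$, $a_{ii}=0$, degrees $d_i=\sum_j a_{ij}$ and Laplacian $L=\operatorname{diag}(d_i)-(a_{ij})$. All digraphs here are *balanced*: $\sum_j a_{ji}=d_i$. Time-varying weights are measurable, bounded, and balanced at every time. We write $\lambda_2$ for the second smallest eigenvalue of $(L+L^\top)/2$. Matrices of size $N$ act blockwise on $(\mathbb R^n)^N$.

For gains $\alpha,\beta>0$, the algorithm of [1] is
$$
\dot v^i=\alpha\beta(Lx)^i,\qquad
\dot x^i\in-\alpha\,\partial f^i(x^i)-\beta(Lx)^i-v^i,\qquad
\sum_i v^i(0)=0. \tag{A}
$$
Throughout, $b=\beta/\alpha$.

Solutions are locally absolutely continuous. They exist locally because the right side is measurable in time, upper semicontinuous in the state and locally bounded, with nonempty compact convex values [9]. Monotonicity of $\partial f^i$ and Gronwall's inequality give uniqueness and existence for all $t\ge0$.

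To my knowledge, the best previous conditions for (A) on digraphs are the following.

**Large gain.** Kia, Cortés and Martínez [1, Theorem 1] assume $M$-Lipschitz gradients. They prove exponential convergence if some $\phi>0$ with $\phi+1>4M$ satisfies
$$
9\phi\, b\lambda_2>4(\phi+1)^2-m(\phi+1-4M).
$$
Since $m(\phi+1-4M)\le M(\phi+1-4M)\le(\phi+1)^2/16$, this requires
$$
b\lambda_2>\tfrac7{16}(\phi+1)^2/\phi\ \ge\ \tfrac74\max\{1,M\}. \tag{1}
$$
The result extends to switching digraphs that are always strongly connected. With locally Lipschitz gradients it is only semiglobal. They prove convergence for all gains on undirected graphs, and report that all gains also worked in their simulations on digraphs.

**Small gain.** Li, Chesi and Hong [2] assume $C^2$, $m_i$-strongly convex costs with Lipschitz gradients. In our notation, their condition is $2b\,d_i(t)\,\tilde\nu_i<1$, where
$$
\tilde\nu_i=\inf_{s>1/m_i}\ \sup_x\frac{\|s(\nabla^2f^i(x)-I)-I\|^2}{4(m_is-1)}. \tag{2}
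$$
They obtain asymptotic convergence on jointly connected digraphs and exponential convergence on strongly connected ones. The number $\tilde\nu_i$ bounds the agent's shortage of passivity, and they leave the gap to the exact shortage as an open problem.

Take $m_i$ to be the best strong convexity constant. The arithmetic–geometric mean inequality, in the variable $m_is-1$, gives $\tilde\nu_i\ge(1-m_i)_+/m_i^2$. It also gives $\tilde\nu_i\ge(M-1)(M-1-m_i)/m_i^2$ if some Hessian has an eigenvalue $M>1+m_i$. Their admissible gain therefore tends to zero as $M\to\infty$.

**Related algorithms.** If the term $-\beta Lx$ is deleted from (A), a small-gain condition independent of $M$ is known [2, 3]. Algorithms that also communicate the dual variable are studied in [4] and, for unbalanced digraphs and nonconvex local costs, in [5]. Both of these results on digraphs assume globally Lipschitz gradients.

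## 2. New results

For a given graph, costs and gains, call (A) **stable** if the following three statements hold.

- **(S1)** Every solution is bounded, and $x^i(t)\to x^\star$ for all $i$.
- **(S2)** If the gradients exist and are Lipschitz near $x^\star$, every solution converges exponentially to the equilibrium $x^i=x^\star$, $v^i=-\alpha\nabla f^i(x^\star)$. The rate does not depend on the solution.
- **(S3)** If the gradients are globally Lipschitz, this equilibrium is uniformly globally exponentially stable on $\{\sum_i v^i=0\}$.

Say that (A) **fails** if $x^i(t)\not\to x^\star$ for some solution and some $i$.

Put
$$
\sigma=\sin^2\frac\pi N,\qquad m_N=\frac{1-\sqrt\sigma}{1+\sqrt\sigma},\qquad B=1-\sigma-m(1+\sigma),
$$
$$
D_N(m)=\begin{cases}\dfrac{m^2}{B+\sqrt{B^2-4\sigma m^2}},&m\le m_N,\\[2mm] +\infty,&m>m_N.\end{cases}
$$
We have $B-2m\sqrt\sigma=(1+\sqrt\sigma)^2(m_N-m)$. So for $m\le m_N$, the number $D_N(m)$ is the smaller positive root of
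$$
\Gamma(D)=4\sigma D^2-2BD+m^2,
$$
and the two roots are distinct when $m<m_N$.

**Theorem 1 (exact threshold).** Fix $N$, $m$, $\alpha$, $\beta$ and $\bar d>0$. The following are equivalent.

1. $b\bar d<D_N(m)$.
2. (A) is stable for every fixed strongly connected balanced digraph on $N$ nodes with degrees at most $\bar d$, every dimension $n$, and all $m$-strongly convex costs.

If $b\bar d\ge D_N(m)$, then (A) fails for the scalar costs $f^i(x)=mx^2/2$ on a directed cycle with weights at most $\bar d$. If in addition $m<m_N$, it fails on the directed cycle with weights exactly $\bar d$ for suitable $m$-strongly convex quadratics on $\mathbb R^4$.

Thus the behavior observed in the simulations of [1] holds in general exactly when $m>m_N$. For example, (A) has unbounded solutions on the unit-weight directed 4-cycle with $f^i(x)=x^2/20$, $\alpha=1$ and $\beta=1/10$. The last assertion of the theorem shows that for $m<m_N$, a large gain cannot replace a smoothness bound.

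For an individual strongly connected digraph, let $\theta\in[0,\pi/2)$ be the least angle such that
$$
|\operatorname{Im}u^*Lu|\le\tan\theta\,\operatorname{Re}u^*Lu\qquad(u\in\mathbb C^N).
$$
Undirected graphs have $\theta=0$. Such Laplacian phases are used for linear synchronization in [7].

**Theorem 2 (all gains on a given graph).** If $m>\tan^2(\theta/2)$, then (A) is stable for all gains and all $m$-strongly convex costs. If $L$ is normal, this condition is also necessary.

Next we sharpen the large-gain theorem of [1] under its own hypotheses. For $0<m<1$ and $M\ge m$, put
$$
\xi(m,M)=\max\Big\{1,\frac{(1-m)(M-m-2)}{2(1+m)}\Big\},\qquad
\Lambda(m,M)=(1-m)\frac{(1+\xi)^2}{4\xi}.
$$
For $m\ge1$, put $\Lambda=0$.

**Theorem 3 (large gain).** Let the costs be $m$-strongly convex with $M$-Lipschitz gradients.

(a) On a fixed or time-varying digraph, (A) is stable if $b\inf_t\lambda_2(t)>\Lambda(m,M)$.

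(b) For $m<1$, let $\Lambda^*$ be the supremum of $b\lambda_2$ over all failing instances with such costs on fixed strongly connected balanced digraphs, with $N$ and $n$ arbitrary. Then
$$
(1-m)\max\Big\{1,\frac{1+\xi}4\Big\}\le\Lambda^*\le\Lambda .
$$
Consequently $\Lambda\le\frac43\Lambda^*$ always, $\Lambda^*=\Lambda=1-m$ when $(1-m)(M-m)\le4$, and
$$
\Lambda^*\sim\Lambda\sim\frac{(1-m)^2}{8(1+m)}\,M\qquad(M\to\infty).
$$

If $\xi>1$, then $M>4$ and $\Lambda\le(\xi+3)/4\le(M+4)/8$. Hence $\Lambda\le\max\{1,M/4\}$ in all cases. By (1), our condition is strictly weaker than that of [1] for every $m$ and $M$.

Call a time-varying digraph *jointly connected* if there are $T,c>0$ with
$$
\int_t^{t+T}\tfrac12(L+L^\top)\,d\tau\succeq c\,\Pi\quad\text{for all }t\ge0,\qquad \Pi=I-\tfrac1N\mathbf 1\mathbf 1^\top. \tag{3}
$$
This holds for switching digraphs with a dwell time and positive weights bounded below, provided their union over every window of some fixed length is strongly connected.

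**Theorem 4 (jointly connected digraphs).** Let $f^i$ be $m^i$-strongly convex and let the digraph be jointly connected. Then (A) is stable if
$$
2b\,\frac{(1-m^i)_+}{(m^i)^2}\,\sup_t d_i(t)<1\qquad\text{for every }i. \tag{4}
$$
For every common value $m^i=m<1$, the right side of (4) cannot be replaced by a larger constant independent of $N$.

Compared with [2], this removes all dependence on $M$, admits nonsmooth costs, and gives exponential convergence under joint connectivity. Proposition 7 below also determines the exact worst-case shortage of passivity.

**Three independent gains.** Consider $\dot x\in-k_1\partial f(x)-k_2Lx-v$, $\dot v=k_3Lx$ with positive gains. This is (A) with $\beta=k_2$, $\alpha=k_3/k_2$ and costs $(k_1k_2/k_3)f^i$. By Theorem 4, the single rule $k_3\le mk_1k_2$ gives stability on every jointly connected balanced digraph of any size.

All the sufficiency proofs rest on one energy identity, Lemma 6. It is a state-space form of a Zames–Falb multiplier [6], namely $p/(p+r)$, with a convex conjugate as storage function.

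## 3. Reduction to one estimate

Choose $h_\star^i\in\partial f^i(x^\star)$ with $\sum_i h_\star^i=0$. Define
$$
y^i=x^i-x^\star,\qquad e^i=v^i/\alpha+h^i_\star,\qquad
F^i(u)=f^i(x^\star+u)-f^i(x^\star)-h_\star^i\cdot u .
$$
Use $\alpha t$ as the new time variable and put $K=bL$. Then (A) becomes
$$
\dot y=-h-e+w,\qquad \dot e=-w,\qquad h^i\in\partial F^i(y^i), \tag{5}
$$
with $w=-Ky$. Differential relations are understood almost everywhere.

Each $F^i$ is $m$-strongly convex with minimum $F^i(0)=0$, so $y\cdot h\ge m|y|^2$. Balance gives $\Pi e=e$, $\Pi w=w$ and
$$
-y\cdot w=\frac b2\sum_{i,j}a_{ij}|y^i-y^j|^2\ge0. \tag{6}
$$

Write $z=\Pi y$ and $X=(y,e)$. Let $S$ and $A$ be the symmetric and skew-symmetric parts of $K$. The letter $C$ denotes constants independent of the solution and of the starting time $t_0$.

**Lemma 5.** (A) is stable if every solution satisfies, for every $t_0\ge0$,
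$$
\sup_{t\ge t_0}|y(t)|^2+\int_{t_0}^\infty|z|^2\,dt\le C|X(t_0)|^2. \tag{7}
$$

*Proof.* Put $s=y+e$. By (5) and (6),
$$
\dot s=-s+y-h,\qquad \frac d{dt}\frac{|y|^2}2\le-m|y|^2+|z||e|. \tag{8}
$$
By (7), $y$ is bounded. Subgradients of a finite convex function are bounded on bounded sets, so $h$ is bounded. The first relation in (8) then bounds $s$, and hence $e$. Thus $|z||e|\in L^2$. The convolution of an $L^2$ function with $e^{-2mt}$ tends to zero, so the second relation gives $y\to0$. This proves (S1).

Now suppose $|h(t)|\le M|y(t)|$ for $t\ge t_1$. In (S3) this holds with $t_1=0$. In (S2) it holds for some $t_1$ by (S1), with $M$ independent of the solution.

Let $t_0\ge t_1$, and let $\|\cdot\|$ be the $L^2$ norm on any bounded interval starting at $t_0$. From (8),
$$
\|e\|\le|s(t_0)|+(2+M)\|y\|,\qquad m\|y\|^2\le\tfrac12|y(t_0)|^2+\|z\|\,\|e\|.
$$
With (7), these give $\|y\|+\|e\|\le C|X(t_0)|$. Also $\sup_{t\ge t_0}|s|\le|s(t_0)|+(1+M)\sup_{t\ge t_0}|y|$. So for some constant $C_1$,
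$$
\sup_{t\ge t_0}|X(t)|^2+\int_{t_0}^\infty|X|^2\,dt\le C_1|X(t_0)|^2\qquad(t_0\ge t_1).
$$
We finish with Datko's argument [8]. For any $T>0$,
$$
T|X(t_0+T)|^2\le C_1\int_{t_0}^{t_0+T}|X|^2\,dt\le C_1^2|X(t_0)|^2 .
$$
Thus after time $t_1$, the norm $|X|$ at least halves over each interval of length $4C_1^2$. Together with the supremum bound, this proves (S2) and (S3). ∎

## 4. The energy identity

Consider one agent and omit its index. Fix $t_0$ and parameters
$$0<r\le\mu<\min\{m,1\}.$$
Put $\psi=F-\frac\mu2|\cdot|^2$ and $g=h-\mu y\in\partial\psi(y)$.

The function $\psi$ is $(m-\mu)$-strongly convex with minimum $\psi(0)=0$. By standard convex analysis [10], its conjugate $\psi^*$ is $C^1$ and satisfies
$$
0\le\psi^*(q)\le\frac{|q|^2}{2(m-\mu)},\qquad q\in\partial\psi(\nabla\psi^*(q)).
$$

Introduce two filters, used only in the analysis:
$$
\dot\eta=y-r\eta,\qquad\dot\zeta=w-r\zeta,\qquad\eta(t_0)=\zeta(t_0)=0 .
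$$
Define
$$
q=-ry-e-r(\mu-r)\eta-(1-r)\zeta,\qquad \delta=g-q,
$$
$$
E=\tfrac12|y|^2+\tfrac12r(\mu-r)|\eta|^2+\tfrac1r\psi^*(q).
$$
Then $E\ge\frac12|y|^2$ and $E(t_0)\le C|X(t_0)|^2$.

**Lemma 6.** Along (5),
$$
\dot y=-\delta-(\mu-r)\dot\eta+\dot\zeta+\zeta, \tag{9}
$$
$$
\dot E=-R-(\mu-r)|\dot\eta|^2+y\cdot(\dot\zeta+\zeta), \tag{10}
$$
where $R=(y-\nabla\psi^*(q))\cdot\delta\ge0$. If $\nabla F$ is $M$-Lipschitz, then $R\ge|\delta|^2/\kappa$ for every $\kappa\ge M-\mu$.

*Proof.* Differentiating $q$ gives
$$
\begin{aligned}
\dot q&=r(\mu y+g+e-w)+w-r(\mu-r)(y-r\eta)-(1-r)(w-r\zeta)\\
&=r\big[g+ry+e+r(\mu-r)\eta+(1-r)\zeta\big]=r\delta .
\end{aligned}
$$
Next,
$$
\dot y=-\delta-q-\mu y-e+w=-\delta-(\mu-r)(y-r\eta)+w+(1-r)\zeta,
$$
which is (9). Take the inner product of (9) with $y$. Then (10) follows from
$$y\cdot\dot\eta=|\dot\eta|^2+r\eta\cdot\dot\eta,\qquad \tfrac{d}{dt}\psi^*(q)=r\nabla\psi^*(q)\cdot\delta.$$

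Both $(y,g)$ and $(\nabla\psi^*(q),q)$ lie in the graph of $\partial\psi$, so $R\ge0$ by monotonicity. In the smooth case, $\psi$ is convex with $\kappa$-Lipschitz gradient. Its gradient is therefore $1/\kappa$-cocoercive (Baillon–Haddad, see [10]), which is the last claim. ∎

When all agents use the same $r$ and $\mu$, we sum over agents and keep the same notation for the stacked variables.

## 5. Sufficiency in Theorems 1 and 2

Let $K$ be constant. Then $\zeta=-K\eta$, because both sides solve the same initial value problem. Since $y=\dot\eta+r\eta$,
$$
y\cdot(\dot\zeta+\zeta)=-\dot\eta\cdot S\dot\eta-r\,\eta\cdot S\eta-(1+r)\,\dot\eta\cdot S\eta-(1-r)\,\dot\eta\cdot A\eta .
$$
So $V=E+\frac{1+r}2\eta\cdot S\eta$ satisfies $\dot V\le-\mathcal Q_K(\dot\eta,\eta)$, where
$$
\mathcal Q_K(u,v)=(\mu-r)|u|^2+u\cdot Su+r\,v\cdot Sv+(1-r)\,u\cdot Av .
$$
It suffices to choose $r,\mu$ and $\varepsilon>0$ such that
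$$
\mathcal Q_K(u,v)\ge\varepsilon\,(u\cdot Su+v\cdot Sv)\qquad(u,v\in\mathbb R^N). \tag{11}
$$
Indeed, applying (11) in each of the $n$ coordinates gives
$$\dot V\le-\tfrac\varepsilon2\,y\cdot Sy\le-\tfrac\varepsilon2\,b\lambda_2|z|^2.$$
Since $V\ge\frac12|y|^2$ and $V(t_0)\le C|X(t_0)|^2$, integration gives (7).

### Theorem 2

Apply the definition of $\theta$ to $su\pm \mathrm i v/s$ and optimize over $s>0$. This gives
$$
|u\cdot Av|\le\tan\theta\,\sqrt{u\cdot Su}\,\sqrt{v\cdot Sv}.
$$
Choose $r=\mu$ with $\tan^2(\theta/2)<\mu<\min\{m,1\}$. By the double-angle formula, $(1-\mu)\tan\theta<2\sqrt\mu$. This implies (11). ∎

### Theorem 1

Let $D=b\bar d<D_N(m)$.

*Step 1: choice of parameters.* We find admissible $r,\mu$ with
$$
G(r,\mu):=2r(2D\sigma+\mu-r)-D(1-\sigma)(1-r)^2>0. \tag{12}
$$
If $m>m_N$, take $r=\mu\in(m_N,\min\{m,1\})$. Then $G=D[\sigma(1+\mu)^2-(1-\mu)^2]>0$.

If $m\le m_N$, the concave quadratic $G(\cdot,m)$ attains its maximum at
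$$
r_0=\frac{m+D(1+\sigma)}{2+D(1-\sigma)},\qquad\text{where}\qquad G(r_0,m)=\frac{\Gamma(D)}{2+D(1-\sigma)}>0 .
$$
The inequality $r_0<m$ is equivalent to $DB'<m$, where $B'=1+\sigma-m(1-\sigma)>0$. Since $m\le m_N$,
$$B-mB'=(1-m)^2-\sigma(1+m)^2\ge0.$$
Therefore $D<D_N(m)\le m^2/B\le m/B'$, and so $r_0<m$. Take $r=r_0$ and $\mu\in(r_0,m)$ close to $m$.

*Step 2: permutations.* Suppose $K=D(I-W)$ with $W$ a permutation matrix. Then $K$ is normal. Its nonzero eigenvalues have the form
$$a+\mathrm ic=D(1-e^{2\pi \mathrm ij/k}),\qquad 1\le j<k\le N.$$
They satisfy $a\ge2D\sigma$ and $c^2=a(2D-a)$.

The expression $4r(a+\mu-r)-(1-r)^2(2D-a)$ increases with $a$ and equals $2G(r,\mu)$ at $a=2D\sigma$. By (12), every nonzero eigenvalue therefore satisfies
$$
(1-r)^2c^2<4ra(a+\mu-r). \tag{13}
$$
In an orthonormal complex eigenbasis of $K$,
$$
\mathcal Q_K(u,v)\ge\sum_j\Big[(a_j+\mu-r)|u_j|^2+ra_j|v_j|^2-(1-r)|c_j||u_j||v_j|\Big].
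$$
The terms with eigenvalue zero are nonnegative, and the others are positive definite by (13). So (11) holds. There are finitely many permutations, so one $\varepsilon>0$ works for all of them.

*Step 3: all balanced digraphs.* In general $K=D(I-W)$, where $W=I-L/\bar d$ is doubly stochastic. By Birkhoff's theorem, $W$ is a convex combination of permutation matrices. Both sides of (11) are affine in $K$, so (11) follows from Step 2. ∎

## 6. Proof of Theorem 3(a)

By continuity, choose $\mu<\min\{m,1\}$ with $\Lambda(\mu,M)<b\inf_t\lambda_2(t)$. When $m\ge1$, this uses $\Lambda(\mu,M)\to0$ as $\mu\uparrow1$. Take $r=\mu$ and set
$$
\ell=1-\mu,\quad \xi=\xi(\mu,M),\quad P=\frac\ell\xi,\quad
\gamma=1-\frac{\ell-P}2,\quad\kappa=2+\frac{2(1+\mu)\xi}\ell .
$$
Then $0<\gamma\le1$, $\kappa\ge M-\mu$ and $\gamma/\kappa=P/4$.

Both $w$ and $\zeta$ lie in the range of $\Pi$. With $\delta_\perp=\Pi\delta$, Lemma 6 gives
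$$
\dot E\le z\cdot(w+\ell\zeta)-\frac{|\delta_\perp|^2}\kappa,\qquad
\dot z=w+\ell\zeta-\delta_\perp,\qquad
\dot\zeta-\dot z=\delta_\perp-\zeta .
$$
Let
$$V=\gamma E+\frac{1-\gamma}2|z|^2+\frac P2|\zeta-z|^2.$$
Using $1-\gamma+P=(\ell+P)/2$, we obtain
$$
\begin{aligned}
\dot V&\le z\cdot w+\ell\,z\cdot\zeta-\tfrac P4|\delta_\perp|^2-(1-\gamma)\,z\cdot\delta_\perp+P(\zeta-z)\cdot(\delta_\perp-\zeta)\\
&=z\cdot w+(\ell+P)\,z\cdot\big(\zeta-\tfrac12\delta_\perp\big)-P\big|\zeta-\tfrac12\delta_\perp\big|^2\\
&\le-\Big(b\lambda_2(t)-\frac{(\ell+P)^2}{4P}\Big)|z|^2 .
\end{aligned}
$$
Finally, $(\ell+P)^2/(4P)=\Lambda(\mu,M)$. Since $V\ge\frac\gamma2|y|^2$ and $V(t_0)\le C|X(t_0)|^2$, integration gives (7). ∎

## 7. Sufficiency in Theorem 4, and the passivity index

By (4) and boundedness of the degrees, we can choose for each agent
$$
\mu_i<\min\{m^i,1\},\qquad \nu_i>\frac{1-\mu_i}{\mu_i^2},\qquad\text{with}\quad 2b\nu_i\sup_td_i(t)<1 .
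$$
Put $r_i=\mu_i/(2-\mu_i)<\mu_i$.

*Step 1: one agent.* Omit the index. We have
$$\frac{(1-r)^2}{4r(\mu-r)}=\frac{1-\mu}{\mu^2}<\nu,$$
so the form
$$
Q(u,v)=r(\mu-r)|u|^2+(1-r)\,u\cdot v+\nu|v|^2
$$
is positive definite. Define
$$
V=rE+r(1-r)\,\eta\cdot\zeta+2r\nu|\zeta|^2=\tfrac r2|y|^2+\psi^*(q)+\tfrac r2Q(\eta,2\zeta).
$$
We use the identities
$$r(\dot\zeta+\zeta)=w-(1-r)\dot\zeta,\qquad 4r\,\zeta\cdot\dot\zeta=|w|^2-|\dot\zeta-r\zeta|^2.$$
With (10), they give
$$
\begin{aligned}
\dot V&\le-r(\mu-r)|\dot\eta|^2+y\cdot w-(1-r)(\dot\eta+r\eta)\cdot\dot\zeta\\
&\qquad+r(1-r)(\dot\eta\cdot\zeta+\eta\cdot\dot\zeta)+4r\nu\,\zeta\cdot\dot\zeta\\
&=y\cdot w+\nu|w|^2-Q(\dot\eta,\dot\zeta-r\zeta).
\end{aligned}
$$

*Step 2: the network.* We sum over agents as in [2]. Cauchy–Schwarz gives $|w^i|^2\le b^2d_i\sum_ja_{ij}|y^i-y^j|^2$. By (6) and the choice of $\nu_i$, there is $\varepsilon>0$ with
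$$\sum_i\dot V_i\le-\varepsilon\,(y\cdot Sy+|\dot\eta|^2).$$
Therefore
$$
\sup_{t\ge t_0}|y|^2+\int_{t_0}^\infty\big(y\cdot Sy+|\dot\eta|^2\big)\,dt\le C|X(t_0)|^2. \tag{14}
$$

*Step 3: joint connectivity.* Put $\bar y=y-\dot\eta$, so that $\bar y^i=r_i\eta^i$. Since $S(t)$ is bounded, (14) shows that the integrals of $\bar y\cdot S\bar y$ and $|\dot{\bar y}|^2$ over $[t_0,\infty)$ are at most $C|X(t_0)|^2$.

After rescaling time, (3) holds for $S$ with new constants $T,c$. Hence
$$
\begin{aligned}
c|\Pi\bar y(t)|^2&\le\int_t^{t+T}\bar y(t)\cdot S(\tau)\bar y(t)\,d\tau\\
&\le2\int_t^{t+T}\bar y\cdot S\bar y\,d\tau+2T^2\sup_\tau\|S(\tau)\|\int_t^{t+T}|\dot{\bar y}|^2\,d\tau .
\end{aligned}
$$
Integrating over $t\ge t_0$ gives $\int_{t_0}^\infty|\Pi\bar y|^2\le C|X(t_0)|^2$. Since $z=\Pi\bar y+\Pi\dot\eta$, estimate (7) follows. ∎

The next statement answers the question of [2] for (A) in the worst case over $m$-strongly convex costs.

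**Proposition 7.** Let $0<m<1$, and regard one agent of (5) as a system with a free input $w$. There is a $C^1$ function $V(y,e)\ge0$ such that
$$\dot V\le y\cdot w+\frac{1-m}{m^2}|w|^2.$$
For $F=\frac m2|\cdot|^2$, no smaller coefficient is possible.

*Proof.* Put $r=m/(2-m)$ and $\Psi=F-\frac r2|\cdot|^2$. Define
$$
V=\tfrac r2|y|^2+\Psi^*(-ry-e),\qquad \hat y=\nabla\Psi^*(-ry-e).
$$
Then
$$
\dot V=y\cdot w-r(y-\hat y)\cdot(h+e)-(1-r)(y-\hat y)\cdot w .
$$
We have $h-ry\in\partial\Psi(y)$ and $-ry-e\in\partial\Psi(\hat y)$. Strong convexity gives $(y-\hat y)\cdot(h+e)\ge(m-r)|y-\hat y|^2$. Completing the square yields the coefficient $(1-r)^2/(4r(m-r))=(1-m)/m^2$.

For the quadratic cost, the transfer function from $w$ to $y$ is $(p+1)/(p(p+m))$. Its real part at $p=\mathrm i\omega$ is $-(1-m)/(m^2+\omega^2)$. Integrating a dissipation inequality over one period of a sinusoidal solution shows that its coefficient is at least $(1-m)/(m^2+\omega^2)$. Let $\omega\to0$. ∎

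## 8. Necessity and sharpness

All examples have quadratic costs minimized at $0$, so (5) is linear, with $h=\mathcal Hy$ for a block-diagonal matrix $\mathcal H$. Suppose that
$$
\big(p^2I+p(\mathcal H+K)+K\big)y_0=0,\qquad p\ne0,\quad y_0\ne0. \tag{15}
$$
Then $y(t)=\exp(pt)\,y_0$ and $e(t)=\exp(pt)\,Ky_0/p$ solve (5), and $\sum_ie^i=0$. Taking real or imaginary parts if needed, we see that (A) fails if $\operatorname{Re}p\ge0$. It has unbounded solutions if $\operatorname{Re}p>0$.

### 8.1 Identical costs

This is the usual eigenvalue test for second-order dynamics on digraphs; compare [4, 11]. Let $f^i(x)=mx^2/2$, and let $\lambda=a+\mathrm ic$ be an eigenvalue of $K$ with $a>0$. Then (15) is solvable at each root of
$$
\chi_\lambda(p)=p(p+m)+\lambda(p+1).
$$
The roots satisfy $p_1+p_2=-(m+\lambda)$ and $p_1p_2=\lambda\neq0$. Expanding in real and imaginary parts gives
$$
(\operatorname{Re}p_1)(\operatorname{Re}p_2)\,|p_1+\bar p_2|^2=\Phi(\lambda):=a(m+a)^2-(1-m-a)c^2 .
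$$
Here $|p_1+\bar p_2|\ge m+a>0$. So $\chi_\lambda$ has a root with $\operatorname{Re}p\ge0$ if $\Phi(\lambda)\le0$, and a root with $\operatorname{Re}p>0$ if $\Phi(\lambda)<0$.

Direct substitution shows that
$$
a=2D\sigma,\quad c^2=2D(1-\sigma)a\quad\Longrightarrow\quad\Phi(\lambda)=a\,\Gamma(D). \tag{16}
$$

### 8.2 Rings with rotated costs

Let $N\ge3$ and $\varphi=2\pi/N$. Consider the ring
$$
(Ky)^j=k_+(y^j-y^{j+1})+k_-(y^j-y^{j-1}),\qquad j\in\mathbb Z/N,
$$
with $k_\pm\ge0$ not both zero. The vector $(e^{\mathrm ij\varphi})_j$ has eigenvalue
$$
\lambda=(k_++k_-)(1-\cos\varphi)+\mathrm i(k_--k_+)\sin\varphi,
$$
and $b\lambda_2=\operatorname{Re}\lambda$. Every $\lambda\neq0$ with $|\operatorname{Im}\lambda|\le\cot(\pi/N)\operatorname{Re}\lambda$ arises in this way. In particular, every $\lambda$ with positive real part arises for large $N$.

Identify $\mathbb R^4$ with $\mathbb C^2$. For $s\in[0,1]$ and $M\ge m$, put
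$$
U=\operatorname{diag}(1,e^{\mathrm i\varphi}),\qquad
u_s=(\sqrt s,\sqrt{1-s})^\top,\qquad
H=mI+(M-m)u_su_s^\top,
$$
$$
f^j(x)=\tfrac12\,x^*U^jHU^{-j}x .
$$
These real quadratics are $m$-strongly convex with $M$-Lipschitz gradients. The system (5) is now complex-linear, and its $\mathbb C^2$-valued solutions are real solutions in $\mathbb R^4$.

For $y_0^j=U^j\bar y_0$ with $\bar y_0\in\mathbb C^2$, equation (15) reduces to
$$
\big[\operatorname{diag}(\chi_0(p),\chi_\lambda(p))+p(M-m)u_su_s^\top\big]\bar y_0=0 .
$$
The determinant of this matrix, divided by $p$, is
$$
\begin{aligned}
\Delta(p)&=(p+m)\chi_\lambda(p)+(M-m)\chi_{s\lambda}(p)\\
&=p(p+m)(p+M)+\lambda(p+1)(p+\rho),\qquad \rho=m+s(M-m).
\end{aligned} \tag{17}
$$
Thus (A) fails whenever $\Delta$ has a nonzero root with $\operatorname{Re}p\ge0$.

### 8.3 Completion of Theorems 1, 2 and 4

**Theorem 1.** Suppose $b\bar d\ge D_N(m)$. Then $m\le m_N$, which forces $N\ge3$. The directed cycle with $k_+=D$ and $k_-=0$ has an eigenvalue $\lambda$ as in (16). Taking $D=D_N(m)$ gives $\Phi(\lambda)=0$. So (A) fails with identical costs and edge weights $D_N(m)/b\le\bar d$. This proves the equivalence. It also proves the last assertion when $b\bar d=D_N(m)$.

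Now let $m<m_N$ and $D=b\bar d>D_N(m)$. The roots of $\Gamma$ are distinct, so some $s\in(0,1)$ has $\Gamma(sD)<0$. By (16), $\chi_{s\lambda}$ has a root in the open right half-plane. As $M\to\infty$, the polynomial $\Delta/(M-m)$ converges locally uniformly to $\chi_{s\lambda}$. By Hurwitz's theorem, $\Delta$ has a root in the open right half-plane for large $M$. ∎

For the 4-cycle example of Section 2, $\lambda=(1\pm\mathrm i)/10$ and $\Phi(\lambda)=-0.004<0$.

**Theorem 2.** Let $L$ be normal and $m\le\tan^2(\theta/2)$. The numerical range of $L$ is the convex hull of its eigenvalues, so some nonzero eigenvalue has argument $\pm\theta$.

Use $\sigma=\cos^2\theta$ in the definitions of $B$ and $\Gamma$. Since
$$m\le\tan^2(\theta/2)=\frac{1-\sqrt\sigma}{1+\sqrt\sigma},$$
the polynomial $\Gamma$ has a positive root $D$. Choose $b$ so that the corresponding eigenvalue of $K$ has real part $a=2D\sigma$. Then $c^2=a^2\tan^2\theta=2D(1-\sigma)a$. By (16), $\Phi=0$, and (A) fails. ∎

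**Theorem 4.** For $m<1$, we have $D_N(m)\to m^2/(2(1-m))$ as $N\to\infty$. So by Theorem 1, any larger constant in (4) would admit a failing directed cycle. ∎

### 8.4 Proof of Theorem 3(b)

The upper bound is part (a).

For any $a\in(0,1-m)$, we have $\Phi(a+\mathrm ic)<0$ when $c$ is large. Realizing this eigenvalue on a ring with identical costs gives $\Lambda^*\ge1-m$.

It remains to prove $\Lambda^*\ge(1-m)(1+\xi)/4$ when $\xi>1$. In that case $(1-m)M>4$. Set
$$
\omega=\sqrt{\frac{1+3m}{3+m}}<1,\qquad p=\mathrm i\omega,\qquad J=\frac{p+m}{p+1},\qquad Z=J\,(p+M).
$$
A direct calculation gives
$$
|J|=\frac{1+m}2,\qquad |J|-\operatorname{Re}J=\frac{(1-m)^2}{4(1+m)},\qquad
\omega\operatorname{Im}J=\frac{(1-m)(1+3m)}{4(1+m)} .
$$
Moreover,
$$\tan\arg J=\frac{(1-m)\omega}{m+\omega^2}\ge\frac\omega M.$$
Hence $\arg(p+M)\le\arg J\le\arg(p+m)$, and so
$$2\arg(p+M)\le\arg Z\le2\arg(p+m).$$
Choose $\rho\in[m,M]$ with $2\arg(p+\rho)=\arg Z$, and let $s=(\rho-m)/(M-m)$. By (17), $\Delta(p)=0$ for
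$$
\lambda=-\frac{Zp}{p+\rho}=\frac Z2\Big(\frac{\rho-p}{\rho+p}-1\Big)=\frac{|Z|-Z}2 .
$$
Since $|Z|\ge M|J|$ and $\operatorname{Re}Z=M\operatorname{Re}J-\omega\operatorname{Im}J$,
$$
\begin{aligned}
\operatorname{Re}\lambda&\ge\frac{(1-m)\,[(1-m)M+3m+1]}{8(1+m)}\\
&\ge\frac{(1-m)\,[(1-m)M+3m+m^2]}{8(1+m)}=\frac{(1-m)(1+\xi)}4 .
\end{aligned}
$$
Realize $\lambda$ on a ring with the rotated costs of Section 8.2. Then (A) fails and $b\lambda_2=\operatorname{Re}\lambda$. This proves the lower bound.

The ratio of the upper bound to the lower bound is $(1+\xi)^2/(4\xi)$ for $1\le\xi\le3$, and $1+1/\xi$ for $\xi\ge3$. It is at most $4/3$, equals $1$ at $\xi=1$, and tends to $1$ as $M\to\infty$. Finally, $\xi=1$ exactly when $(1-m)(M-m)\le4$. ∎

## 9. Scope

The thresholds are worst-case statements, and particular costs may converge outside them. The exact value of $\Lambda^*$ for $(1-m)(M-m)>4$ remains open within the stated factor. We have not optimized the exponential rates, and we do not treat the discrete-time communication schemes of [1].

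## References

1. S. S. Kia, J. Cortés, S. Martínez. Distributed convex optimization via continuous-time coordination algorithms with discrete-time communication. *Automatica* 55 (2015). arXiv:1401.4432.
2. M. Li, G. Chesi, Y. Hong. Input-feedforward-passivity-based distributed optimization over jointly connected balanced digraphs. *IEEE Trans. Automat. Control* 66 (2021). arXiv:1905.03468.
3. M. Li, L. Su, T. Liu. Distributed optimization with event-triggered communication via input feedforward passivity. arXiv:2003.01933.
4. B. Gharesifard, J. Cortés. Distributed continuous-time convex optimization on weight-balanced digraphs. *IEEE Trans. Automat. Control* 59 (2014). arXiv:1204.0304.
5. W. Li, P. J. Antsaklis, H. Lin. Primal-dual algorithm for distributed optimization: a dissipativity-based perspective. arXiv:2602.07196 (2026).
6. G. Zames, P. L. Falb. Stability conditions for systems with monotone and slope-restricted nonlinearities. *SIAM J. Control* 6 (1968).
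7. D. Wang, W. Chen, L. Qiu. Synchronization of diverse agents via phase analysis. *Automatica* (2024).
8. R. Datko. Uniform asymptotic stability of evolutionary processes in a Banach space. *SIAM J. Math. Anal.* 3 (1972).
9. A. F. Filippov. *Differential Equations with Discontinuous Righthand Sides*. Kluwer, 1988.
10. H. H. Bauschke, P. L. Combettes. *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*, 2nd ed. Springer, 2017.
11. W. Yu, G. Chen, M. Cao. Some necessary and sufficient conditions for second-order consensus in multi-agent dynamical systems. *Automatica* 46 (2010).
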